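# The Faber–Krahn problem for Dirac bags: collapse in dimensions $d\ge4$ and the sharp magnetic inequality in the plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** The MIT bag condition is the relativistic analogue of the Dirichlet condition, which suggests that the ball minimizes the first eigenvalue at fixed volume. We show that this fails in every dimension $d\ge4$. The ball is not even a $C^1$-local minimizer. Moreover, on smooth topological balls of fixed volume, any number of eigenvalues can be brought arbitrarily close to the mass threshold. In the plane we prove the opposite: the Faber–Krahn inequality holds on simply connected domains for every boundary parameter, every nonnegative mass and every magnetic field.

## 1. Introduction

Throughout, a *domain* is a bounded connected open set $\Omega\subset\mathbb R^d$ with $C^\infty$ boundary and outer normal $\nu$. Let $s_1,\dots,s_d$ be complex $N\times N$ matrices with $s_j^*s_k+s_k^*s_j=2\delta_{jk}$, and write $s(\xi)=\sum\xi_js_j$. Put
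$$D=\sum_j s_j(\partial_j-iA_j),\qquad D^\dagger=-\sum_j s_j^*(\partial_j-iA_j).$$
For $d\ge3$ we take $A=0$. For $d=2$ we take $s_1=1$, $s_2=i$, and a real potential $A$ with magnetic field $B=\operatorname{curl}A$.

For $m\ge0$ and $\gamma>0$, the bag operator is
$$H=\begin{pmatrix}m&D^\dagger\\ D&-m\end{pmatrix}\quad\text{on}\quad\{(u,v)\in H^1(\Omega;\mathbb C^{2N}):\ v=-\gamma\,s(\nu)u\ \text{ on }\partial\Omega\}.$$
This is $-i\alpha\cdot(\nabla-iA)+m\beta$, written in a basis where $\beta$ is diagonal. The value $\gamma=1$ gives the MIT bag, or infinite-mass, condition. Other values give the generalized MIT, or quantum-dot, conditions. We denote the positive eigenvalues by $m<\lambda_1\le\lambda_2\le\cdots$.

### Previous results

Barbaroux, Le Treust, Raymond and Stockmeyer [BLRS] found a min-max principle for the $\lambda_k$ in the plane and determined their strong-field asymptotics. The basic non-asymptotic question is how small $\lambda_1$ can be at given volume.

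* **$d=2$, $B=0$, $\gamma=1$.** For simply connected domains and $m=0$, Benguria, Fournais, Stockmeyer and Van Den Bosch [BFSV] proved $\lambda_1^2\ge2\pi/|\Omega|$. Optimality of the disc was conjectured in [ABLO]. Ammari and Qiu [AQ] recently proved it for simply connected domains and all $m\ge0$.
* **$d=2$, $B=0$, $\gamma\ne1$.** Partial results appear in [DMS, Du]. This case is listed as open in [AQ].
* **$d=2$, $B\neq0$.** Erdős [E] proved the Faber–Krahn inequality for the Dirichlet Laplacian with a constant field. I know of no sharp counterpart for the Dirac operator.
* **$d=3$.** Optimality of the ball is Conjecture 1.8 in [AMSV]. For each fixed competing domain it is known when $\gamma$ is large [AMSV], and in the nonrelativistic limit [BFHS].

I know of no earlier counterexample in any dimension.

### New results

**Theorem A (collapse).** *Let $d\ge4$, $m\ge0$, $\gamma>0$, $k\ge1$ and $\mathcal V>0$. Then*
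$$\inf\{\lambda_k(\Omega):\ \Omega\subset\mathbb R^d\text{ a domain diffeomorphic to a ball},\ |\Omega|=\mathcal V\}=m.$$
*If $d=4$, every domain has diffeomorphic deformations of the same volume, arbitrarily small in the sup norm, for which $\lambda_k$ is arbitrarily close to $m$.*

So for $d\ge4$ there is no inequality of Faber–Krahn, Pólya or Berezin–Li–Yau type, whatever the constant. The massless bag energy $\lambda_1(\Omega)+|\Omega|$ has infimum zero.

**Theorem B (local instability).** *Let $d\ge4$, $m\ge0$ and $\gamma>0$. Every ball $\mathbb B$ has star-shaped perturbations $\Omega$, arbitrarily small in $C^1$, with $|\Omega|=|\mathbb B|$ and $\lambda_1(\Omega)<\lambda_1(\mathbb B)$.*

For $\Omega\subset\mathbb R^2$, let $\Omega^*$ be the centred disc of the same area. Let $B^*$ be the symmetric decreasing rearrangement of $\max(B,0)$.

**Theorem C (magnetic Faber–Krahn inequality).** *Let $\Omega\subset\mathbb R^2$ be a simply connected domain, $B\in C^\infty(\overline\Omega)$, $m\ge0$ and $\gamma>0$. Then*
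$$\lambda_1(\Omega,B)\ge\lambda_1(\Omega^*,B^*).$$
*If $B\ge0$, then in addition:*

* *equality forces $\Omega$ to be a disc;*
* *$\lambda_1(\Omega,B)$ is simple;*
* *$\lambda_1(\Omega,B')\ge\lambda_1(\Omega,B)$ for every smooth $B'\le B$.*

The case $B=0$ settles the quantum-dot problem for simply connected domains. The case $m=0$, $\gamma=1$ is the operator of [BLRS], at every value of the semiclassical parameter.

**Corollary D.** *Under the same hypotheses, the lowest Dirichlet eigenvalue $\mu^{\rm Dir}$ of the Pauli operator $(i\nabla+A)^2-B$ satisfies $\mu^{\rm Dir}(\Omega,B)\ge\mu^{\rm Dir}(\Omega^*,B^*)$. If $B\ge0$, it is simple and its eigenfunction has no zero in $\Omega$.*

On simply connected domains this extends Erdős's inequality to variable fields. It also shows that the Dirichlet Laplacian with a constant field has a simple ground state there, at every field strength.

Theorems A and B rest on a chiral effect. An explicit periodic wrinkle of a hyperplane in $\mathbb R^4$ increases its area, yet decreases the boundary $L^2$ norm of a suitable solution of $Du=0$. We iterate this over many scales, in the spirit of Wolff's snowflake construction [W].

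The proof of Theorem C follows the scheme of [AQ], which uses a stream function, a continuation argument and a degree-one map. The additions are the magnetic identities, the comparison with the rearranged field, and a shorter argument excluding zeros.

The conjecture for $d=3$ and the case of planar domains with holes are not settled here.

## 2. The min-max principle

The principle below is a version of those in [BLRS, ABLO, DMS]. We prove it in the generality needed.

We use one standard fact [BB]. The operator $H_0$ with $m=0$, $A=0$, $\gamma=1$ is self-adjoint, and its boundary condition is elliptic. That is, if $\Psi$ lies in its domain and $H_0\Psi\in H^n$, then
$$\|\Psi\|_{H^{n+1}}\le C_n(\|H_0\Psi\|_{H^n}+\|\Psi\|).\tag{1}$$

Let $a,w$ be smooth positive functions on $\overline\Omega$. Define
$$Q(f)=\int_\Omega|Df|^2+\int_{\partial\Omega}a|f|^2,\qquad \mu_k=\inf_{\substack{\mathcal W\subset H^1(\Omega;\mathbb C^N)\\ \dim \mathcal W=k}}\ \max_{f\in \mathcal W\setminus0}\frac{Q(f)}{\int_\Omega w|f|^2}.$$
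We write $\mu_k(a)$ when $a$ is constant and $w=1$.

**Lemma 1.** *The $\mu_k$ are positive. They are the eigenvalues, with multiplicity, of*
$$Du=v,\qquad D^\dagger v=\mu wu\quad\text{in }\Omega,\qquad v=-a\,s(\nu)u\quad\text{on }\partial\Omega,\tag{2}$$
*and the eigenfunctions are smooth on $\overline\Omega$. The operator $H$ has no spectrum in $[-m,m]$. For $\lambda>m$,*
$$\operatorname{sign}(\lambda_k-\lambda)=\operatorname{sign}\big(\mu_k(\gamma(\lambda+m))-\lambda^2+m^2\big).\tag{3}$$

*Proof.* Consider the system $Du-v=f$, $D^\dagger v=wg$ with the boundary condition in (2). Substitute $v=a\tilde v$ and divide the second equation by $a$. The operator becomes $H_0$ plus a smooth matrix, so it is Fredholm of index zero and satisfies (1).

If $f=0$, Green's formula gives
$$Q(u,\phi)=\langle wg,\phi\rangle\qquad(\phi\in H^1).\tag{4}$$
If also $g=0$, then $Du=0$ and $u\in H_0^1$, which forces $u=0$. Indeed, for $A=0$ we have $\|Du\|=\|\nabla u\|$ on $H^1_0$. For $d=2$, the function $e^\chi u$ is holomorphic when $2\partial_{\bar z}\chi=-i(A_1+iA_2)$.

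So the system is uniquely solvable. By (4), the map $g\mapsto u$ (with $f=0$) is a compact, positive, injective self-adjoint operator on $L^2(w\,dx)$. Let $(u_j)$ be an orthonormal eigenbasis with eigenvalues $1/\tilde\mu_j$, where $\tilde\mu_1\le\tilde\mu_2\le\cdots$. Then $Q(u_j,\phi)=\tilde\mu_j\langle wu_j,\phi\rangle$. Bessel's inequality for $Q$ gives
$$Q(\phi)\ge\sum_j\tilde\mu_j|\langle wu_j,\phi\rangle|^2,$$
with equality for finite combinations of the $u_j$. Hence $\mu_k=\tilde\mu_k$.

Up to a bounded symmetric term, $H=SH_0S$ with $S=\operatorname{diag}(\gamma^{1/2},\gamma^{-1/2})$. So $H$ is self-adjoint with compact resolvent. If $H(u,v)=\lambda(u,v)$, Green's formula gives
$$(\lambda-m)\|u\|^2=(\lambda+m)\|v\|^2+\gamma\|u\|_{\partial\Omega}^2.$$
For $|\lambda|\le m$ all three terms vanish. Then $Du=D^\dagger v=0$ with zero traces, so $u=v=0$ as above.

For $\lambda>m$, the eigenvalue equation says exactly that $(u,(\lambda+m)v)$ solves (2) with $w=1$, $a=\gamma(\lambda+m)$ and $\mu=\lambda^2-m^2$. Now $\mu_k(a)$ is nondecreasing and $\mu_k(a)/a$ is nonincreasing. Therefore
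$$\lambda\mapsto\frac{\mu_k(\gamma(\lambda+m))}{\lambda+m}-(\lambda-m)$$
is continuous and strictly decreasing on $(m,\infty)$, and has exactly one zero. As $k$ varies, these zeros list the positive eigenvalues of $H$ with multiplicity. This proves (3). ∎

Apart from smoothness of the eigenfunctions, the proof only needs $A$ to be Lipschitz.

## 3. A wrinkle that lowers the boundary norm

Let $e_1,e_2,e_3$ be the quaternion units, and identify $\mathbb R^3$ with the imaginary quaternions. On $\mathbb H$-valued functions of $y\in\mathbb T^3=(\mathbb R/2\pi\mathbb Z)^3$, put
$$\mathsf D=\sum_j e_j\partial_j,\qquad \Lambda=\sqrt{-\Delta}.$$
Then $\mathsf D^2=\Lambda^2$, and $\mathsf DZ=-\operatorname{div}Z+\operatorname{curl}Z$ for a vector field $Z$. In this section $\langle\cdot\rangle$ denotes the mean over $\mathbb T^3$. Let
$$h(y)=\cos y_1+\cos y_2+\cos(y_1+y_3)-\sin(2y_1+y_2+y_3).$$

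**Proposition 2.** *For every sufficiently small $\varepsilon>0$ there is a finite sum*
$$U(y,t)=1+\sum_{q\in\mathbb Z^3\setminus0}e^{|q|t}\big(c_q\cos (q\cdot y)+c_q'\sin (q\cdot y)\big),\qquad c_q,c_q'\in\mathbb H,$$
*such that $\partial_tU=\mathsf DU$ and*
$$\kappa:=\Big\langle|U(y,\varepsilon h(y))|^2\sqrt{1+\varepsilon^2|\nabla h|^2}\Big\rangle<1.$$

*Proof.* Put $b=\Lambda h$, $G=b\nabla h$, and
$$Z=-\frac\varepsilon2\nabla h+\frac{\varepsilon^2}2\nabla(hb)-\frac{\varepsilon^2}4G.$$
Since $\Lambda\partial_j$ is skew-symmetric, $\langle G\rangle=0$. So $Z$ is a trigonometric polynomial of mean zero. Define
$$U_\pm=1+e^{t\Lambda}(\Lambda^{-1}\mathsf DZ\pm Z).$$
Then $\partial_tU_\pm=\pm\mathsf DU_\pm$. We will take $U=U_+$.

On the graph $t=\varepsilon h(y)$, write $U_\pm=p+R\pm X$, where $p$ is real and $R,X$ are imaginary. Taylor expansion in $t$ gives
$$\begin{aligned}
p&=1-e^{t\Lambda}\Lambda^{-1}\operatorname{div}Z=1-\tfrac\varepsilon2b+O(\varepsilon^2),\\
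X&=e^{t\Lambda}Z=-\tfrac\varepsilon2\nabla h+\tfrac{\varepsilon^2}4G+O(\varepsilon^3),\\
R&=e^{t\Lambda}\Lambda^{-1}\operatorname{curl}Z=-\tfrac{\varepsilon^2}4\big(\Lambda^{-1}\operatorname{curl}G+\varepsilon h\operatorname{curl}G\big)+O(\varepsilon^4).
\end{aligned}$$
Set $n=1+\varepsilon\nabla h\in\mathbb H$, $J=|n|$ and $C_\pm=\langle J|U_\pm|^2\rangle$, with $U_\pm$ evaluated on the graph. Then $\kappa=C_+$.

*Step 1: the sum $C_++C_-$.* The equations for $U_\pm$ give the conservation law
$$\partial_t(\overline{U_-}U_+)=\sum_j\partial_j(\overline{U_-}e_jU_+).$$
Integrating it over $\{t<\varepsilon h(y)\}$ yields
$$\langle\overline{U_-}\,n\,U_+\rangle=1.\tag{5}$$
Consequently $C_++C_--2=\langle J^{-1}|nU_+-JU_-|^2\rangle$. Using the quaternion identity $(\nabla h)^2=-|\nabla h|^2$, we find
$$nU_+-JU_-=2X+\varepsilon\nabla h\Big(1-\frac\varepsilon2b-\frac\varepsilon2\nabla h\Big)-\frac{\varepsilon^2}2|\nabla h|^2+O(\varepsilon^3)=O(\varepsilon^3).$$
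Hence $C_++C_-=2+O(\varepsilon^6)$.

*Step 2: the difference.* We have $C_+-C_-=4\langle J\,R\cdot X\rangle$. Two terms in its expansion vanish:

* $\langle\Lambda^{-1}\operatorname{curl}G\cdot\nabla h\rangle=0$, by integration by parts;
* $\operatorname{curl}G\cdot\nabla h=(\nabla b\times\nabla h)\cdot\nabla h=0$ pointwise.

Since $J=1+O(\varepsilon^2)$, it follows that
$$C_+-C_-=-\frac{\varepsilon^4}4\mathcal H+O(\varepsilon^5),\qquad\mathcal H:=\langle G\cdot\Lambda^{-1}\operatorname{curl}G\rangle.$$
Together with Step 1 this gives
$$\kappa=1-\frac{\varepsilon^4}8\mathcal H+O(\varepsilon^5).$$

*Step 3: $\mathcal H>0$.* Write $h=\sum_{j=1}^4\cos\theta_j$ with $\nabla\theta_j=k_j$, where
$$k_1=(1,0,0),\quad k_2=(0,1,0),\quad k_3=(1,0,1),\quad k_4=-(2,1,1),\qquad\sum_j\theta_j=-\frac\pi2.$$
Let $r_j=|k_j|$. Then $G=-\sum_{i,j}r_ik_j\cos\theta_i\sin\theta_j$. This is a sum of waves $P\sin\theta$, with $P$ a constant vector, whose frequencies are $2k_i$ and $k_i\pm k_j$ for $i<j$.

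A single such wave is pointwise orthogonal to its curl. Waves whose frequencies differ up to sign do not interact. Up to a factor, the only linear relation among the $k_j$ is $\sum k_j=0$. So only the three frequencies
$$q=k_1+k_i=-(k_j+k_l),\qquad\{i,j,l\}=\{2,3,4\},$$
contribute to $\mathcal H$. With $\theta=\theta_1+\theta_i$, the part of $G$ at frequency $\pm q$ is
$$-\tfrac12P\sin\theta+\tfrac12P'\cos\theta,\qquad P=r_1k_i+r_ik_1,\quad P'=r_jk_l+r_lk_j.$$
Modulo $q$ we have $P\equiv(r_1-r_i)k_i$ and $P'\equiv-(r_j-r_l)k_j$. So this part contributes
$$-\frac{\det(q,P,P')}{4|q|}=\frac{(r_1-r_i)(r_j-r_l)\det(k_1,k_i,k_j)}{4|k_1+k_i|}.$$
Now $(r_1,r_2,r_3,r_4)=(1,1,\sqrt2,\sqrt6)$ and $\det(k_1,k_2,k_3)=1$. The term $i=2$ vanishes, and the other two give
$$\mathcal H=\frac{(\sqrt2-1)(\sqrt6-1)}4\Big(\frac1{\sqrt3}-\frac1{\sqrt5}\Big)>0.\qquad∎$$

**Remark.** Three tangential variables are needed. Suppose a profile and a solution $U$ of the above form do not depend on $y_3$. Then $U_-=e_3Ue_3^{-1}$ solves $\partial_tU_-=-\mathsf DU_-$ and has the same modulus as $U$, so (5) forces $\kappa\ge1$. Thus this mechanism is absent for $d\le3$.

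## 4. Proofs of Theorems A and B

Let $d\ge4$. Fix $\varepsilon$, $U$ and $\kappa$ as in Proposition 2.

### 4.1. Quaternions acting on spinors

Regard $\mathbb R^4$ as the span of the first four coordinate vectors of $\mathbb R^d$. For an orthonormal basis $(\nu,\tau_1,\tau_2,\tau_3)$ of $\mathbb R^4$, put $E_j=-s(\nu)^*s(\tau_j)$. These matrices are skew-Hermitian and satisfy $E_jE_l+E_lE_j=-2\delta_{jl}$. The product
$$\omega=E_1E_2E_3=s(\nu)^*s(\tau_1)s(\tau_2)^*s(\tau_3)$$
is a Hermitian involution commuting with each $E_j$. It equals its own antisymmetrization in the four vectors. So it depends only on the orientation of the basis, and changes sign with it.

Choose the orientation so that $V=\ker(\omega+1)\ne\{0\}$. For every oriented basis, $e_j\mapsto E_j$ then defines an action of $\mathbb H$ on $V$ with $|q\xi|=|q||\xi|$.

In the coordinates $t=x\cdot\nu$, $y_j=x\cdot\tau_j$, we have
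$$D(U\xi)=s(\nu)(\partial_tU-\mathsf DU)\xi=0\qquad(\xi\in V).\tag{6}$$
In the same way, the $V$-valued polynomials $(t-E_1y_1)^n\xi$, $n\ge0$, are annihilated by $D$.

### 4.2. Two operations

A *configuration* is a domain $\Omega\subset\mathbb R^d$ together with a tuple $\mathbf u=(u_1,\dots,u_k)\in C^\infty(\mathbb R^d;V^k)$. Its *cost* is $I=\int_{\partial\Omega}|\mathbf u|^2$.

An *$\eta$-modification* of it is a configuration $(\Theta(\Omega),\mathbf u')$ such that:

* $\Theta$ is a diffeomorphism of $\mathbb R^d$ with $\sup|\Theta-\mathrm{id}|\le\eta$;
* each of $|\Omega|$, $\int_\Omega|D\mathbf u|^2$ and $\langle u_i,u_j\rangle_{L^2(\Omega)}$ changes by at most $\eta$.

**Flattening.** Near $x_0\in\partial\Omega$, write $\Omega=\{t<f(x')\}$ over the tangent plane. Thus $f=O(|x'|^2)$ and $\nabla f=O(|x'|)$. Replace $f$ by $(1-\chi_0(x'/\delta))f$, where the cutoff $\chi_0$ equals $1$ for $|x'|\le1$ and vanishes for $|x'|\ge2$.

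For small $\delta$, this is achieved by a diffeomorphism supported in $\{|x-x_0|<3\delta\}$ that moves points by $O(\delta^2)$. The new boundary contains a flat $(d-1)$-ball of radius $\delta$ centred at $x_0$. Heights change by $O(\delta^2)$ and slopes are $O(\delta)$. Hence the integrals of a fixed smooth function over $\Omega$ and over $\partial\Omega$ change by $O(\delta^{d+1})$, uniformly in $x_0$.

**Lemma 3 (wrinkling).** *Suppose $\partial\Omega$ contains a flat open $(d-1)$-ball $S$ with outer normal $\nu\in\mathbb R^4$. For every $\eta>0$ there is an $\eta$-modification with cost*
$$I'\le I-(1-\kappa)\int_S|\mathbf u|^2+\eta.$$
*It changes nothing outside the $\eta$-neighbourhood of $S$, and it replaces $S$ by a graph of slope $O(\varepsilon)$.*

*Proof.* Complete $\nu$ to an oriented orthonormal basis of $\mathbb R^4$. Put the origin at the centre of $S$, write $x=x'+t\nu$, and let $y_j=x\cdot\tau_j$.

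Take $\chi\in C_c^\infty(S;[0,1])$ equal to $1$ on a slightly smaller ball $S'$. Take a cutoff $\zeta(t)$ equal to $1$ near $0$. Choose its support in $(-\eta,\eta)$ and so small that $\Omega=\{t<0\}$ near $\operatorname{supp}(\chi\zeta)$.

For small $\ell>0$, put
$$g_\ell(x')=\ell\varepsilon\chi(x')h(y/\ell),\qquad\Theta_\ell(x)=x+\zeta(t)g_\ell(x')\nu,\qquad\Omega_\ell=\Theta_\ell(\Omega),$$
$$\mathbf u_\ell=\mathbf u+\big(U(y/\ell,t/\ell)-1\big)\chi(x')\zeta(t)\,\mathbf u.$$
The map $\Theta_\ell$ is a diffeomorphism, and it replaces $S$ by the graph of $g_\ell$.

By (6), the terms of $D(\mathbf u_\ell-\mathbf u)$ in which a derivative falls on $U$ cancel. On $\Omega_\ell\cap\operatorname{supp}(\chi\zeta)$ the ratio $t/\ell$ is bounded above, so $|U-1|\le Ce^{t/\ell}$ there. Hence
$$\|\mathbf u_\ell-\mathbf u\|_{L^2(\Omega_\ell)}+\|D(\mathbf u_\ell-\mathbf u)\|_{L^2(\Omega_\ell)}=O(\ell^{1/2}).$$
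Also $|\Omega_\ell\triangle\Omega|=O(\ell)$. So $(\Omega_\ell,\mathbf u_\ell)$ is an $\eta$-modification for small $\ell$.

On the graph over $S'$ we have $|\mathbf u_\ell|=|U||\mathbf u|$. By periodic averaging, the cost of this part tends to $\kappa\int_{S'}|\mathbf u|^2$ as $\ell\to0$. The cost of the graph over $S\setminus S'$ has upper limit at most $C|S\setminus S'|$, with $C$ independent of $\chi$. The rest of the boundary integral is unchanged. Choose first $S'$ close to $S$, and then $\ell$ small. ∎

### 4.3. Proof of Theorem A

*Dimension four.* Given a configuration in $\mathbb R^4$, choose a maximal $7\delta$-separated subset $\{x_i\}$ of $\partial\Omega$. It has $O(\delta^{-3})$ points. Flatten at each $x_i$, obtaining disjoint flat balls $S_i$. Altogether, the integrals of $\mathbf u$ and the volume change by $O(\delta^2)$.

The balls of radius $7\delta$ about the $x_i$ cover $\partial\Omega$, so
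$$I\le7^3\sum_i\int_{S_i}|\mathbf u|^2+O(\delta).$$
Now apply Lemma 3 to each $S_i$. We conclude that for every $\eta>0$ there is an $\eta$-modification with
$$I'\le\kappa_1I+\eta,\qquad\kappa_1=1-7^{-3}(1-\kappa)<1.$$
The constant $\kappa_1$ does not depend on the configuration. After $n$ such steps we have an $n\eta$-modification of cost at most $\kappa_1^nI+n\eta$.

Start from any domain $\Omega_0\subset\mathbb R^4$ and $k$ polynomial $V$-valued solutions of $Du=0$, orthonormal in $L^2(\Omega_0)$. Choosing $n$ large and then $\eta$ small gives the following statement.

> For every $\sigma>0$ there are a diffeomorphism $\Theta$ of $\mathbb R^4$ with $\sup|\Theta-\mathrm{id}|\le\sigma$, and a $k$-dimensional space $\mathcal W$ of smooth functions on the closure of $\Omega=\Theta(\Omega_0)$, such that $\big||\Omega|-|\Omega_0|\big|\le\sigma$ and
> $$\frac{\|Du\|}{\|u\|}\le\sigma,\qquad\frac{\|u\|_{\partial\Omega}^2}{\|u\|^2}\le\sigma\qquad(u\in\mathcal W\setminus0).\tag{7}$$

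A dilation by $1+O(\sigma)$ restores the volume. On the resulting domains, $\mu_k(a)\to0$ as $\sigma\to0$, for each fixed $a$. By (3), $\lambda_k\to m$.

*Dimensions $d\ge5$.* Apply the statement above to the matrices $s_1,\dots,s_4$, with $\Omega_0$ the unit ball of $\mathbb R^4$. Let $g$ be smooth, convex and nondecreasing on $[0,\infty)$, with $g=0$ on $[0,1]$ and $g(2)=1$. Put
$$\mathcal K=\{(x,z)\in\mathbb R^4\times\mathbb R^{d-4}:|x|^2+g(\sigma|z|)<1\},\qquad\widehat\Omega=(\Theta\times\mathrm{id})(\mathcal K).$$
The set $\mathcal K$ is smooth and convex, so $\widehat\Omega$ is a domain diffeomorphic to a ball. Its volume is at most $C\sigma^{4-d}$. Over $\{|z|<1/\sigma\}$ it is a product with cross-section $\Omega$.

Fix a nonzero $\chi\in C_c^\infty(\{|z|<1\})$. For the functions $u(x)\chi(\sigma z)$ with $u\in\mathcal W\setminus0$, both quotients in (7), taken on $\widehat\Omega$, are at most $C\sigma$. Dilating $\widehat\Omega$ to volume $\mathcal V$ multiplies both by
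$$(|\widehat\Omega|/\mathcal V)^{1/d}\le C\sigma^{4/d-1}.$$
They are then $O(\sigma^{4/d})$. Again $\mu_k(a)\to0$ for each $a$, so $\lambda_k\to m$. ∎

### 4.4. Proof of Theorem B

By scaling we may assume that $\mathbb B$ is the unit ball. Let $a=\gamma(\lambda_1(\mathbb B)+m)$. Let $f(r)>0$ be the first eigenfunction of the scalar Robin Laplacian, with $f'(1)=-af(1)$ and eigenvalue $\mu_R$. It is decreasing on $[0,1]$ and extends to a smooth radial function on $\mathbb R^d$. For $\xi\in V\setminus0$, the function $f\xi$ satisfies $Q(f\xi)=\mu_R\|f\xi\|^2$.

We first check that $\mu_1(a)=\mu_R$ on $\mathbb B$. For smooth $u$, Green's formula gives
$$\|Du\|^2=\|\nabla u\|^2-\langle u,\Gamma u\rangle_{\partial\mathbb B},\qquad\Gamma=-\sum_{i<j}s_i^*s_j(x_i\partial_j-x_j\partial_i).$$
The operator $\Gamma$ preserves the $\mathbb C^N$-valued spherical harmonics of each degree $l$. Applying the identity to homogeneous harmonic polynomials shows that $\Gamma\le l$ on them.

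Expand $u=\sum_\alpha r^{l_\alpha}p_\alpha(r)Y_\alpha$ in orthonormal spherical harmonics, and let $n_\alpha=d+2l_\alpha$. Then
$$Q(u)\ge\sum_\alpha\Big(\int_0^1|p_\alpha'|^2r^{n_\alpha-1}dr+a|p_\alpha(1)|^2\Big).$$
For $n\ge d$ we have $-f''-(n-1)f'/r\ge\mu_Rf$. Multiply this by $|p|^2r^{n-1}/f$, integrate by parts, and use $f'\,(|p|^2/f)'\le|p'|^2$. This shows that each summand is at least $\mu_R\int_0^1|p_\alpha|^2r^{n_\alpha-1}dr$. Thus $Q(u)\ge\mu_R\|u\|^2$, as claimed.

Now start from the configuration $(\mathbb B,f\xi)$. Flatten at $(1,0,\dots,0)$ with radius $\delta$, and apply Lemma 3 with $\eta=\delta^{d+1}$. The resulting function $u$ satisfies
$$Q(u)-\mu_R\|u\|^2\le-c(1-\kappa)\delta^{d-1}+O(\delta^{d+1}),\qquad c>0.$$
The volume has changed by $O(\delta^{d+1})$, so the same estimate holds after the dilation that restores it. For small $\delta$ the new domain $\Omega$ has $\mu_1(a)<\mu_R$. By (3), $\lambda_1(\Omega)<\lambda_1(\mathbb B)$.

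Finally, $\partial\Omega$ is a radial graph at $C^1$-distance $O(\varepsilon+\delta)$ from the sphere. Choose first $\varepsilon$ and then $\delta$ as small as desired. ∎

## 5. The plane

Let $\Omega\subset\mathbb R^2$ be simply connected. We identify vectors with complex numbers. Thus $D=2\partial_{\bar z}-iA$, $D^\dagger=-2\partial_z+i\bar A$, and for a vector field $X$,
$$2\partial_zX=\operatorname{div}X+i\operatorname{curl}X,\qquad\operatorname{div}(iX)=-\operatorname{curl}X.$$

### 5.1. The ground state has no zeros

Let $(\mu,u,v)$ solve (2), and put $\rho=|u|^2$. The equations give $2\partial_z(\bar uv)=|v|^2-\mu w\rho$, which is real. On the boundary, $\bar uv=-a\rho\nu$. So there is a real smooth function $\psi$ with
$$\nabla\psi=\bar uv,\qquad\Delta\psi=|v|^2-\mu w\rho,\qquad\psi|_{\partial\Omega}=0,\qquad\partial_\nu\psi=-a\rho.\tag{8}$$

**Lemma 4.** *Suppose that $B\ge0$ and that $u$ has no zero in $\overline\Omega$. Then $0<2\psi<\rho$ in $\Omega$, and $\sqrt\psi$ is superharmonic.*

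*Let $A'$ be a smooth potential with field $B'$ and form $Q'$. Put $\nabla'=\nabla-i(A'-A)$ and $\mathcal D=\nabla_1'+i\nabla_2'$. Then for all $f\in H^1(\Omega)$,*
$$Q'(fu)-\mu\int_\Omega w|fu|^2=\int_\Omega\Big[(\rho-2\psi)|\mathcal Df|^2+2\psi|\nabla'f|^2+2\psi(B-B')|f|^2\Big].\tag{9}$$
*In particular $\mu=\mu_1$, this eigenvalue is simple, and $\mu_1$ does not decrease when $B$ is replaced by some $B'\le B$.*

*Proof.* At an interior critical point of $\psi$ we have $v=0$, so $\Delta\psi<0$. Thus $\psi$ has no interior minimum, and $\psi>0$ in $\Omega$.

Write $u=\sqrt\rho\,e^{i\theta}$. The equation $Du=v$ reads
$$\tfrac12\nabla\log\rho+i(\nabla\theta-A)=\rho^{-1}\nabla\psi.$$
Taking the divergence gives
$$\operatorname{div}\big(\rho^{-1}\nabla(\rho-2\psi)\big)=-2B\le0.$$
By the minimum principle, $\rho-2\psi\ge\min_{\partial\Omega}\rho>0$. Consequently
$$-2\sqrt\psi\,\Delta\sqrt\psi=\mu w\rho+|\nabla\psi|^2\Big(\frac1{2\psi}-\frac1\rho\Big)>0.$$

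For (9), by density we may assume that $f$ is smooth. Put $j=\operatorname{Im}(\bar f\nabla'f)$, so that $\bar f\mathcal Df=\frac12\nabla|f|^2+ij$. Since $(2\partial_{\bar z}-iA')(fu)=fv+u\mathcal Df$, we get
$$|(2\partial_{\bar z}-iA')(fu)|^2=|fv|^2+\rho|\mathcal Df|^2+\nabla\psi\cdot\nabla|f|^2+2\nabla\psi\cdot(ij).$$
By (8), the third term integrates to
$$\int_\Omega(\mu w\rho-|v|^2)|f|^2-\int_{\partial\Omega}a\rho|f|^2.$$
The fourth integrates to $2\int_\Omega\psi\operatorname{curl}j$, and direct differentiation gives
$$\operatorname{curl}j=|\nabla'f|^2-|\mathcal Df|^2+(B-B')|f|^2.$$
This proves (9). The last assertions follow because multiplication by $u$ is a bijection of $H^1(\Omega)$. ∎

**Proposition 5.** *If $B\ge0$, the first eigenfunction of (2) has no zero in $\overline\Omega$.*

*Proof.* Let $T$ solve $-\Delta T=1$ with $T|_{\partial\Omega}=0$. Put $w_0=(1+T)^{-1}$. Let $a_0$ be a smooth positive extension of $|\nabla T|\big|_{\partial\Omega}$, which is positive by Hopf's lemma.

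For $\sigma\in[0,1]$, consider (2) with the data
$$\sigma A,\qquad(1-\sigma)a_0+\sigma a,\qquad(1-\sigma)w_0+\sigma w.$$
Let $\Sigma$ be the set of $\sigma$ for which some eigenfunction has no zero in $\overline\Omega$. The function $u=1+T$, with $\mu=1$, shows that $0\in\Sigma$.

By its definition, $\mu_1$ is continuous in $\sigma$. By (1), normalized first eigenfunctions are bounded in every $H^n$, uniformly in $\sigma$. So if $\sigma_n\to\sigma$, a subsequence of them converges in $C^\infty(\overline\Omega)$ to a normalized first eigenfunction at $\sigma$.

If $\sigma\in\Sigma$, this limit has no zero, by the simplicity in Lemma 4. Hence $\Sigma$ is open.

Suppose instead that all $\sigma_n\in\Sigma$. The limit satisfies $0\le2\psi\le\rho$, and $\sqrt\psi$ is superharmonic. By (8), $\psi\equiv0$ would force $u\equiv0$. Therefore $\psi>0$ in $\Omega$, and $u$ has no interior zero.

If $u(x_0)=0$ at a boundary point, then $v(x_0)=0$ as well, so $|\nabla\psi|=O(|x-x_0|^2)$. Along the inner normal this gives $\sqrt\psi=O(|x-x_0|^{3/2})$, contradicting Hopf's lemma. Thus $\Sigma$ is closed, and $1\in\Sigma$. ∎

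### 5.2. The radial comparison function

From now on $w=1$ and $a>0$ is constant. Let $R$ be the radius of $\Omega^*$, and define
$$\Phi(r)=\frac1\pi\int_{|x|<r}B^*,\qquad\phi(r)=\int_0^r\frac{\Phi(s)}{2s}\,ds.$$
The function $\Phi$ is $C^1$, nondecreasing and $O(r^2)$. The Lipschitz potential $A^*=i\nabla\phi$ has field $B^*$.

Let $\mu^*$ be the first eigenvalue of the radial problem
$$-(re^{-2\phi}p')'=\mu^*re^{-2\phi}p,\qquad p'(0)=0,\qquad p'(R)=-ap(R).$$
Its eigenfunction satisfies $p>0$ and $p'<0$ on $(0,R]$. The test function $e^{-\phi}p$ shows that
$$\mu_1(a;\Omega^*,B^*)\le\mu^*.\tag{10}$$

The function $Y=-p'/p$ satisfies
$$Y'=\mu^*+Y^2-(1-\Phi)Y/r,\qquad Y(0)=0,\qquad Y(R)=a.$$
Put $W=rY'-Y=r(\mu^*+Y^2)-(2-\Phi)Y$. Differentiation gives
$$(rW)'=(\Phi/r+2Y)\,rW+r(2Y^2+\Phi'Y).$$
Hence $W>0$ on $(0,R]$, and in particular $Y'>0$ there.

Define
$$F(r,t)=\max_{0\le\vartheta\le1}\Big[\vartheta(\mu^*+t^2)-\vartheta^2(1-\Phi(r))\frac tr\Big].$$
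For $t=Y(r)$, the $\vartheta$-derivative of the bracket is affine in $\vartheta$. It is positive at $\vartheta=0$ and equals $(W+\Phi Y)/r>0$ at $\vartheta=1$. Thus
$$F(r,Y(r))=Y'(r),\quad\text{and the maximum is attained only at }\vartheta=1.\tag{11}$$
Since $\Phi/r$ is bounded, we also have
$$F(r,t_2)-F(r,t_1)\le C(t_2-t_1)\qquad(0<r\le R,\ \ 0\le t_1\le t_2\le a).\tag{12}$$

### 5.3. Proof of Theorem C

Suppose first that $B\ge0$. Simplicity and monotonicity in the field follow from Lemma 4, Proposition 5 and (3).

Let $\mu=\mu_1(a;\Omega,B)$. By (3) and (10), it remains to prove the following for every $a>0$:
$$\mu\le\mu^*\quad\Longrightarrow\quad\mu=\mu^*\text{ and }\Omega\text{ is a disc}.$$

Assume $\mu\le\mu^*$. Let $(u,v)$ be the first eigenfunction, and put $K=v/\bar u$. This is smooth on $\overline\Omega$ by Proposition 5. From (2),
$$(2\partial_z-2i\bar A)K=-\frac u{\bar u}\,(\mu+|K|^2).\tag{13}$$
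On $\partial\Omega$ we have $K=-a\nu u/\bar u$. Since $u$ has no zeros, $K$ has modulus $a$ and winding number one there. So for $0<t<a$ the set $\Omega_t=\{|K|<t\}$ is nonempty and relatively compact in $\Omega$. Define $r(t)\in(0,R]$ by $|\Omega_t|=\pi r(t)^2$.

*Step 1: a differential inequality for $r$.* Almost every $t$ is a regular value of $|K|$. For such $t$, let $L$ be the length of $\partial\Omega_t$, let $n$ be its outer normal, and let $\tau=in$. Write locally $K=|K|e^{i\beta}$. Then (13) says that the vector
$$\nabla|K|-i|K|(\nabla\beta-2A)$$
has length $\mu+|K|^2$. Its normal component on $\partial\Omega_t$ therefore satisfies
$$\big|\nabla|K|\big|+t(\partial_\tau\beta-2A\cdot\tau)\le\mu+t^2.$$
Stokes' theorem on $\Omega\setminus\Omega_t$ gives $\oint_{\partial\Omega_t} d\beta=2\pi$. Also $\oint_{\partial\Omega_t} A\cdot\tau=\int_{\Omega_t}B\le\pi\Phi(r(t))$. Hence
$$\int_{\partial\Omega_t}\big|\nabla|K|\big|\le(\mu+t^2)L-2\pi t\big(1-\Phi(r(t))\big).$$

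The coarea formula and the Cauchy–Schwarz inequality give, for almost every $t$,
$$L^2\le2\pi rr'\int_{\partial\Omega_t}\big|\nabla|K|\big|.$$
Put $\vartheta=2\pi r/L$. The isoperimetric inequality gives $\vartheta\le1$. Combining the last two displays,
$$1\le r'\Big[\vartheta(\mu+t^2)-\vartheta^2(1-\Phi(r))\frac tr\Big]\le r'F(r,t).\tag{14}$$

*Step 2: comparison.* Let $z(t)=Y(r(t))-t$. Since $Y\circ r$ is nondecreasing, the singular part of the measure $dz$ is nonnegative. Moreover $z(0^+)\ge0$, $z(a^-)\le0$ and $r'\in L^1(0,a)$. By (11) and (14),
$$z'\ge r'\big(F(r,Y(r))-F(r,t)\big)\quad\text{almost everywhere}.$$
Where $z<0$, (12) gives $z'\ge Cr'z$. So $ze^{-C\int_0^tr'}$ is nondecreasing on every interval on which $z<0$. Since $z(0^+)\ge0$ and $z$ has no downward jumps, it follows that $z\ge0$ on $(0,a)$.

On $[a/2,a)$ the radius $r(t)$ is bounded away from zero. There $F$ is uniformly Lipschitz in its second variable, so $z'\ge-C_1r'z$. Thus $ze^{C_1\int_0^tr'}$ is nonnegative and nondecreasing on this interval. Since $z(a^-)\le0$, we conclude that $z\equiv0$ on $[a/2,a)$.

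*Step 3: equality.* On this interval $r=Y^{-1}$, so $r'F(r,t)=1$. Both inequalities in (14) are therefore equalities almost everywhere. By (11), this forces $\mu=\mu^*$ and $\vartheta=1$.

Hence $\Omega_t$ is a disc for almost every $t\in(a/2,a)$. These discs increase with $t$, and their areas tend to $|\Omega|$. So $\Omega$ is a disc.

*Fields of arbitrary sign.* Put $B_\delta=\frac12\big(B+\sqrt{B^2+\delta^2}\big)\ge\max(B,0)$. By what has been proved,
$$\mu_1(a;\Omega,B)\ge\mu_1(a;\Omega,B_\delta)\ge\mu^*(a;B_\delta^*).$$
As $\delta\to0$, $B_\delta^*\to B^*$ uniformly, so the weights $e^{-2\phi}$ converge uniformly. Hence
$$\mu_1(a;\Omega,B)\ge\mu^*(a;B^*).\tag{15}$$
Together with (10) and (3), this completes the proof. ∎

### 5.4. Proof of Corollary D

On $H^1_0(\Omega)$ the Pauli form equals $\|Df\|^2$, so $\mu^{\rm Dir}\ge\mu_1(a)$ for all $a$. As $a\to\infty$, the radial Robin eigenvalue $\mu^*(a;B^*)$ tends to the radial Dirichlet eigenvalue. The latter is at least $\mu^{\rm Dir}(\Omega^*,B^*)$. So (15) gives the inequality.

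Now let $B\ge0$, and let $u_a$ be the normalized first eigenfunction of (2). Then
$$\|Du_a\|^2+a\|u_a\|_{\partial\Omega}^2=\mu_1(a)\le\mu^{\rm Dir}.$$
The extension $\tilde u_a$ by zero satisfies
$$D\tilde u_a=\mathbf 1_\Omega Du_a-\nu u_a\,\delta_{\partial\Omega}.$$
By the trace theorem, the last term tends to zero in $H^{-3/4}(\mathbb R^2)$ as $a\to\infty$. By ellipticity, $\tilde u_a$ is bounded in $H^{1/4}(\mathbb R^2)$.

So a subsequence converges in $L^2$ to a normalized function $u$, supported in $\overline\Omega$, with $Du\in L^2(\mathbb R^2)$. Thus $u\in H^1_0(\Omega)$ and $\|Du\|^2\le\lim\mu_1(a)$. It follows that $u$ is a Dirichlet ground state and that $\mu_1(a)\to\mu^{\rm Dir}$.

By interior estimates the convergence is locally smooth. By (8) and the bound $0<2\psi_a<|u_a|^2$, a further subsequence of the stream functions $\psi_a$ converges locally smoothly to some $\psi$. As in Proposition 5, $\sqrt\psi$ is superharmonic and not identically zero. Hence $|u|^2\ge2\psi>0$ in $\Omega$.

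If $g$ is any Dirichlet ground state, (9) gives
$$2\int_\Omega\psi_a|\nabla(g/u_a)|^2\le\big(\mu^{\rm Dir}-\mu_1(a)\big)\|g\|^2\longrightarrow0.$$
Therefore $g/u$ is constant. ∎
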